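# A short proof that bivariate q-Racah polynomials are the overlap coefficients of the rank 2 Askey–Wilson algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenevelt and Wagenaar showed that the normalized overlap coefficients of their rank 2 Askey–Wilson algebra $\mathrm{AW}_2$ are bivariate $q$-Racah polynomials. We prove this directly from the defining relations, by one induction that rests on one scalar identity. The proof uses only linear algebra and the definition of a ${}_4\phi_3$ series. It assumes neither irreducibility nor unitarity. An independent appendix proves that the representations exist, replacing a 75-term computation by a short argument.

## 1. The theorem

Fix $0<q<1$ and put
$$\operatorname{sh}x=q^x-q^{-x},\quad \operatorname{ch}x=q^x+q^{-x},\quad s=\operatorname{sh}1,\quad t=\operatorname{ch}1,\quad c=\operatorname{ch}2=s^2+2.$$
Write $\{X,Y\}=cXYX-X^2Y-YX^2$. The notation $\mathrm{AW}(X,Y\mid C_0,\dots,C_5)$ means that the $C_i$ commute with each other and with $X,Y$, and that
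$$\begin{aligned}
\{X,Y\}&=s^2(C_0C_1-C_2C_3)X-t^2C_5Y+t(C_1C_3C_5+s^2C_0C_2),\\
\{Y,X\}&=s^2(C_0C_1-C_2C_3)Y-t^2C_4X+t(C_0C_3C_4+s^2C_1C_2).
\end{aligned}$$
These relations are symmetric under $X\leftrightarrow Y$, $C_0\leftrightarrow C_1$, $C_4\leftrightarrow C_5$. We omit $C_4,C_5$ when both equal $s^2$.

Let $N_1,N_2\ge0$ be integers, let $\alpha_0,\alpha_1$ be real, and put $A_0=\operatorname{sh}\alpha_0$, $A_1=\operatorname{sh}\alpha_1$, $A_2=\operatorname{ch}\alpha_2$. In [GW], $\alpha_2$ is real. We allow any complex $\alpha_2$ for which $A_2$ is real and
$$A_2+\operatorname{ch}(\alpha_0+\alpha_1+2n-N_1-N_2-1)\ne0\qquad(1\le n\le N_1+N_2).\tag{1}$$
This condition keeps the denominators of the series below nonzero. It is automatic for real $\alpha_2$.

Let $V_1,V_2$ be complex inner product spaces with orthonormal bases $(\phi_j)_{j=0}^{N_1}$ and $(\psi_k)_{k=0}^{N_2}$. Inner products are linear in the first argument. Define
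$$L_1\phi_j=\operatorname{sh}(\alpha_1+2j-N_1)\phi_j,\qquad K_1\psi_k=\operatorname{sh}(\alpha_0+2k-N_2)\psi_k.\tag{2}$$
Let $K_2,L_2$ be any operators on $V_1\otimes V_2$ satisfying
$$\begin{gathered}
\mathrm{AW}\big(K_2,\;L_1\otimes1\mid 1\otimes K_1,\;A_1,\;A_2,\;\operatorname{ch}(N_1+1)\big),\\
\mathrm{AW}\big(1\otimes K_1,\;L_2\mid A_0,\;L_1\otimes1,\;A_2,\;\operatorname{ch}(N_2+1)\big).
\end{gathered}\tag{3}$$
These are among the defining relations of $\mathrm{AW}_2$ [GW, Definition 3.5]. So the representation in [GW, Section 4] is covered.

Finally, for $0\le j,k\le N$, put
$$\mathcal R_{k,j}(a,b,N)={}_4\phi_3\!\left[\begin{matrix}q^{-2k},\ -q^{2a-2N+2k},\ q^{-2j},\ -q^{2b-2N+2j}\\ q^{-2N},\ -q^{a+b+\alpha_2-N+1},\ -q^{a+b-\alpha_2-N+1}\end{matrix};q^2,q^2\right].$$
In the standard notation used in [GW], this is the $q$-Racah polynomial
$$R_k\big(y_j;\,-q^{a+b\pm\alpha_2-N-1},\,q^{a-b\mp\alpha_2-N-1},\,q^{-2N-2},\,-q^{2b};\,q^2\big),\tag{4}$$
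for either choice of sign, where $y_j=q^{-2j}-q^{2b-2N+2j}$.

**Theorem 1.** *Assume (1)–(3).*

*(a) For each $k_2$ there is a basis $(\psi^{k_2}_{k_1})_{k_1=0}^{N_1}$ of $V_1$, and for each $j_1$ there is a basis $(\phi^{j_1}_{j_2})_{j_2=0}^{N_2}$ of $V_2$, such that*
$$\begin{aligned}
K_2(\psi^{k_2}_{k_1}\otimes\psi_{k_2})&=\operatorname{sh}(\alpha_0+2k_1+2k_2-N_1-N_2)\,\psi^{k_2}_{k_1}\otimes\psi_{k_2},\\
L_2(\phi_{j_1}\otimes\phi^{j_1}_{j_2})&=\operatorname{sh}(\alpha_1+2j_1+2j_2-N_1-N_2)\,\phi_{j_1}\otimes\phi^{j_1}_{j_2}.
\end{aligned}$$
*These vectors are unique up to scalars.*

*(b) Fix $j_1,j_2,k_1,k_2$, and put $G_{jk}=\langle\phi_j,\psi_k^{k_2}\rangle$ and $H_{jk}=\langle\phi_j^{j_1},\psi_k\rangle$. Then*
$$\begin{aligned}
&\frac{G_{00}H_{00}\,\big\langle\phi_{j_1}\otimes\phi^{j_1}_{j_2},\ \psi^{k_2}_{k_1}\otimes\psi_{k_2}\big\rangle}{G_{j_10}\,G_{0k_1}\,H_{j_20}\,H_{0k_2}}\\
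&\qquad=\mathcal R_{k_1,j_1}(\alpha_0+2k_2-N_2,\ \alpha_1,\ N_1)\;\mathcal R_{k_2,j_2}(\alpha_0,\ \alpha_1+2j_1-N_1,\ N_2).
\end{aligned}$$
*With the denominator cleared, this holds even when that denominator vanishes.*

Part (b) is [GW, Theorem 4.5]: take the upper sign of (4) in the first factor and the lower sign in the second. Part (a) supplies the eigenvectors to which that theorem refers. As explained in [GW], the product is, up to normalization, a bivariate $q$-Racah polynomial of Gasper and Rahman [GR].

## 2. Earlier proofs and what is new

The reduction to one variable is easy, and we follow [GW] for it. The work lies in the one-variable theorem of Zhedanov [Z], which is the case $N_2=0$. The approaches I know are the following.

1. **Ladder operators.** The proof in [GW] builds ladders of eigenvectors and then imports Zhedanov's formulas for the tridiagonal matrix entries. Those formulas come from the Casimir element and the factorization of a quartic polynomial. They are then matched with the known $q$-Racah recurrence. Gromada and Pošta [GP] develop Zhedanov's method in detail.

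2. **Structure theory.** An irreducible module can be treated through Leonard pairs [TV, T] or through Huang's classification [H]. Huang's universal property for Verma modules uses an explicitly constructed module and a Poincaré–Birkhoff–Witt basis.

3. **Explicit models.** Overlaps can be computed in a chosen realization, as Rosengren [R] does in one variable and [GIV, G, BC] do in several. Deducing a statement from the relations alone then requires a uniqueness theorem. The recent paper [D, Lemmas 4.7–4.8] takes this route in one variable. It proves uniqueness up to diagonal conjugation and compares with the Askey–Wilson operator.

The proof below works inside the given module, so no model is constructed, verified or compared. It uses no ladder operator, Casimir element, classification, summation formula or recurrence relation for the $q$-Racah polynomials. The off-diagonal entries of the tridiagonal matrix are never computed.

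The vectors $v_r$ and the polynomials $p_j$ below come from Terwilliger's split basis [T]. Formula (9) is a form of Huang's universal property [H, Section 3.1]. The contributions here are:

- a direct proof of (9), whose inductive step says only that a polynomial of degree at most one has two zeros;
- a derivation of the overlaps and the spectrum that does not require the $v_r$ to be independent, and so includes reducible modules;
- a short proof of the existence result [GW, Theorem 3.1], given in the appendix and not needed for Theorem 1.

The explicit difference operators in [GW, Section 5] are a separate result and are not treated here.

## 3. Proof of Theorem 1

Let $a,b$ be real, let $N\ge0$ be an integer, and put $A_3=\operatorname{ch}(N+1)$. For $r\in\mathbb Z$ define
$$\lambda_r=\operatorname{sh}(a+2r-N),\qquad \mu_r=\operatorname{sh}(b+2r-N),$$
$$w_r=\big(\operatorname{ch}(2r-N-1)-A_3\big)\big(\operatorname{ch}(a+b+2r-N-1)+A_2\big).$$
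The $\lambda_r$ are distinct, and so are the $\mu_r$. Also $w_0=w_{N+1}=0$, and $w_r$ is symmetric in $a,b$.

**Proposition 2.** *Assume $w_1\cdots w_N\ne0$. Let $\eta_0,\dots,\eta_N$ be an orthonormal basis of a complex inner product space, and let $Y\eta_j=\mu_j\eta_j$. Let $X$ be any operator satisfying $\mathrm{AW}(X,Y\mid\operatorname{sh}a,\operatorname{sh}b,A_2,A_3)$.*

*Then $X$ has eigenvalues $\lambda_0,\dots,\lambda_N$. If $\xi_0,\dots,\xi_N$ are corresponding eigenvectors and $Z_{jk}=\langle\eta_j,\xi_k\rangle$, then*
$$Z_{jk}Z_{00}=\mathcal R_{k,j}(a,b,N)\,Z_{j0}Z_{0k}.\tag{5}$$

*Proof.* Put
$$B=s^2(\operatorname{sh}a\operatorname{sh}b-A_2A_3),\qquad D=s^2t(A_2\operatorname{sh}a+A_3\operatorname{sh}b),\qquad d_r=\lambda_r-\lambda_{r-1}.$$
Let $D'$ and $d_r'$ be the same quantities with $a,b$ interchanged. The relations say that the following two operators vanish:
$$\begin{aligned}
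T_1&=X^2Y-cXYX+YX^2-s^2t^2Y+BX+D,\\
T_2&=Y^2X-cYXY+XY^2-s^2t^2X+BY+D'.
\end{aligned}\tag{6}$$
Since $\lambda_{r-1}+\lambda_{r+1}=c\lambda_r$ and $\lambda_{r-1}\lambda_{r+1}=\lambda_r^2-s^2t^2$, we have
$$x^2-c\lambda_rx+\lambda_r^2-s^2t^2=(x-\lambda_{r-1})(x-\lambda_{r+1}).\tag{7}$$
The same holds for the $\mu_r$.

**Step 1: a scalar identity.** We claim that
$$d_rw_{r+1}-d_{r+1}w_r=d_rd_{r+1}\mu_r-B\lambda_r-D.\tag{8}$$
Put $z=a+2r-N$. Then $d_r=s\operatorname{ch}(z-1)$ and $w_r=g(z-1)$, where
$$\begin{aligned}
g(z)&=(\operatorname{ch}(z-a)-A_3)(\operatorname{ch}(z+b)+A_2)\\
&=\operatorname{ch}z\,\operatorname{ch}(z-a+b)+s^{-2}B+A_2\operatorname{ch}(z-a)-A_3\operatorname{ch}(z+b).
\end{aligned}$$
So the left side of (8) is $sW[g]$, where
$$W[g]=\operatorname{ch}(z-1)\,g(z+1)-\operatorname{ch}(z+1)\,g(z-1).$$
The rules $\operatorname{ch}u\operatorname{ch}v=\operatorname{ch}(u+v)+\operatorname{ch}(u-v)$ and $\operatorname{sh}u\operatorname{sh}v=\operatorname{ch}(u+v)-\operatorname{ch}(u-v)$ give
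$$sW[\operatorname{ch}z\,\operatorname{ch}(z-a+b)]=d_rd_{r+1}\mu_r,\qquad sW[1]=-s^2\lambda_r,\qquad sW[\operatorname{ch}(z+m)]=s^2t\operatorname{sh}m.$$
Now (8) follows by linearity.

**Step 2: the induction.** Put $\tau_r(x)=\prod_{i=0}^{r-1}(x-\lambda_i)$ and $v_r=\tau_r(X)\eta_0$, with $v_{-1}=0$. We claim that
$$Yv_r=\mu_rv_r+w_rv_{r-1}\qquad(r\ge0).\tag{9}$$

The case $r=0$ is clear. For $r=1$, the equation $T_2\eta_0=0$ reads
$$(Y-\mu_{-1})(Y-\mu_1)X\eta_0=-(B\mu_0+D')\eta_0.$$
Hence
$$(Y-\mu_{-1})\big((Y-\mu_1)v_1-w_1v_0\big)=\big(d_0'd_1'\lambda_0-B\mu_0-D'-d_0'w_1\big)\eta_0.$$
The right side vanishes by (8) at $r=0$ with $a,b$ interchanged. Since $Y-\mu_{-1}$ is invertible, (9) holds for $r=1$.

Suppose (9) holds for $r$ and $r+1$. With $\ell_r(x)=\mu_r(x-\lambda_{r-1})+w_r$, this gives
$$(X-\lambda_{r-1})Yv_r=\ell_r(X)v_r,\qquad Yv_{r+1}=\ell_{r+1}(X)v_r.$$
Expand $T_1v_r=0$, using $Xv_i=v_{i+1}+\lambda_iv_i$ and (7):
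$$\begin{aligned}
0&=Yv_{r+2}+(\lambda_r+\lambda_{r+1}-cX)Yv_{r+1}+(X-\lambda_{r+1})(X-\lambda_{r-1})Yv_r+(BX+D)v_r\\
&=Yv_{r+2}-\ell_{r+2}(X)v_{r+1}+\Phi(X)v_r,
\end{aligned}$$
where
$$\Phi(x)=(x-\lambda_r)\ell_{r+2}(x)+(\lambda_r+\lambda_{r+1}-cx)\ell_{r+1}(x)+(x-\lambda_{r+1})\ell_r(x)+Bx+D.$$
The coefficient of $x^2$ in $\Phi$ is $\mu_{r+2}-c\mu_{r+1}+\mu_r=0$. For both $i=r$ and $i=r+1$, substitution gives
$$\Phi(\lambda_i)=d_iw_{i+1}-d_{i+1}(d_i\mu_i+w_i)+B\lambda_i+D,$$
which is zero by (8). So $\Phi=0$, and (9) holds for $r+2$.

**Step 3: the spectrum.** Since $w_{N+1}=0$ and $\mu_{N+1}$ is not an eigenvalue of $Y$, formula (9) gives
$$\tau_{N+1}(X)\eta_0=0.$$
If $\eta_0$ is cyclic for $X$, it follows that $\tau_{N+1}$ is the characteristic polynomial of $X$. We reduce to this case.

By (7), the equation $T_2=0$ reads, in the basis $(\eta_j)$,
$$(\mu_i-\mu_{j-1})(\mu_i-\mu_{j+1})X_{ij}=-(B\mu_j+D')\delta_{ij}.$$
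It says exactly that $X$ is tridiagonal with a prescribed diagonal. Let $\widetilde X$ be the tridiagonal matrix with the same diagonal and with
$$\widetilde X_{j,j-1}=1,\qquad \widetilde X_{j-1,j}=X_{j-1,j}X_{j,j-1}.$$
Then $\widetilde X$ has the same characteristic polynomial as $X$, has $\eta_0$ as a cyclic vector, and satisfies $T_2=0$.

It also satisfies $T_1=0$. Indeed, for any two operators $X,Y$,
$$[Y,T_1]=Y^2X^2-X^2Y^2+c(XYXY-YXYX)+B[Y,X]=-[X,T_2].$$
So $T_2=0$ forces $T_1$ to be diagonal. The diagonal entries of $T_1$ involve $X$ only through the $X_{jj}$ and the products $X_{ji}X_{ij}$, and these are the same for $\widetilde X$. The cyclic case therefore applies to $\widetilde X$, and $X$ has eigenvalues $\lambda_0,\dots,\lambda_N$.

**Step 4: the overlaps.** For $0\le j\le N$ define
$$p_j(x)=\sum_{r=0}^{j}\gamma_r\tau_r(x),\qquad \gamma_r=\prod_{i=0}^{r-1}\frac{\mu_j-\mu_i}{w_{i+1}}.$$
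Since $\mu_r\gamma_r+w_{r+1}\gamma_{r+1}=\mu_j\gamma_r$ for $r<j$, formula (9) shows that $Y-\mu_j$ kills $p_j(X)\eta_0$. Thus
$$p_j(X)\eta_0\in\mathbb C\eta_j.\tag{10}$$

The expressions (6) have real coefficients and are unchanged when all products are reversed. Also $Y=Y^*$. So $X^*$ satisfies the same relations as $X$, and $p_j(X^*)\eta_0=\kappa_j\eta_j$ for some scalar $\kappa_j$. Pairing with $\xi_k$ gives
$$p_j(\lambda_k)Z_{0k}=\kappa_jZ_{jk}.$$
For $k=0$ this says $Z_{00}=\kappa_jZ_{j0}$, because $p_j(\lambda_0)=1$. Therefore
$$Z_{jk}Z_{00}=\kappa_jZ_{jk}Z_{j0}=p_j(\lambda_k)Z_{j0}Z_{0k}.$$

It remains to read off $p_j(\lambda_k)$. We use
$$\operatorname{sh}u-\operatorname{sh}v=q^{-v}(1-q^{v-u})(1+q^{u+v}),\qquad \operatorname{ch}u\pm\operatorname{ch}v=q^{-u}(1\pm q^{u+v})(1\pm q^{u-v}).$$
The sum $p_j(\lambda_k)$ starts with $1$. Term $r+1$ is term $r$ times $(\lambda_k-\lambda_r)(\mu_j-\mu_r)/w_{r+1}$, and this factor equals
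$$q^2\,\frac{(1-q^{2r-2k})(1+q^{2a-2N+2k+2r})(1-q^{2r-2j})(1+q^{2b-2N+2j+2r})}{(1-q^{2r+2})(1-q^{2r-2N})(1+q^{a+b+\alpha_2-N+1+2r})(1+q^{a+b-\alpha_2-N+1+2r})}.$$
By the definition of a ${}_4\phi_3$ series, $p_j(\lambda_k)=\mathcal R_{k,j}(a,b,N)$. In particular, this number is real. ∎

**Proof of Theorem 1.** The operator $K_2$ commutes with $1\otimes K_1$, so it preserves each eigenspace $V_1\otimes\psi_{k_2}$. On that space, the first line of (3) is the hypothesis of Proposition 2 with
$$X=K_2,\qquad Y=L_1,\qquad(a,b,N)=(\alpha_0+2k_2-N_2,\ \alpha_1,\ N_1).$$
Likewise $L_2$ preserves $\phi_{j_1}\otimes V_2$. There, by symmetry, the second line of (3) is the hypothesis with
$$X=L_2,\qquad Y=K_1,\qquad(a,b,N)=(\alpha_1+2j_1-N_1,\ \alpha_0,\ N_2).$$
In both cases (1) gives $w_1\cdots w_N\neq0$. This proves (a).

In the first case $Z_{jk}=G_{jk}$, and in the second $Z_{kj}=\overline{H_{jk}}$. The inner product in (b) is $G_{j_1k_1}H_{j_2k_2}$. Multiply the first instance of (5) by the complex conjugate of the second, and use the evident symmetry $\mathcal R_{j,k}(b,a,N)=\mathcal R_{k,j}(a,b,N)$. This gives (b) with the denominator cleared. ∎

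**Remark on the denominator.** It can vanish, even for real $\alpha_2$. For $N=1$, $a=b=0$ and $A_2=2$, the operator $X=-Y$ satisfies the relations, and $Z_{00}=0$.

For fixed $a,b,N$, however, this happens for only finitely many $A_2$. If all products $X_{j-1,j}X_{j,j-1}$ are nonzero, then $\eta_0$ is cyclic for $X^*$. So every $Z_{0k}$ is nonzero, and $Z_{00}=\kappa_jZ_{j0}$ shows that every $Z_{j0}$ is nonzero.

If the $j$th product vanishes, then $\operatorname{span}(\eta_j,\dots,\eta_N)$ is invariant under $\widetilde X$. Some left eigenvector of $\widetilde X$ therefore kills $\eta_N$, and it cannot kill the cyclic vector $\eta_0$. By (10), $p_N(\lambda_k)=0$ for some $k$. But $p_N(\lambda_k)$ is a rational function of $A_2$ that tends to $1$ at infinity, so it has finitely many zeros.

## Appendix. Existence of the representations

Representations of the whole algebra $\mathrm{AW}_2$ come from [GW, Theorem 3.1]. One of its relations is obtained there by a 75-term computation, which is omitted. Here is a complete proof.

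Let $U$ be generated by $E,F,K^{\pm1}$, with
$$KE=qEK,\qquad KF=q^{-1}FK,\qquad [E,F]=(K^2-K^{-2})/s.$$
The coproduct is $\Delta K=K\otimes K$ and $\Delta u=K\otimes u+u\otimes K^{-1}$ for $u=E,F$. Put
$$e=q^{1/2}EK,\quad f=q^{-1/2}FK,\quad h=K^2,\qquad e'=q^{-1/2}EK^{-1},\quad f'=q^{1/2}FK^{-1},\quad h'=K^{-2}.$$
The element
$$\Omega=q^{-1}h+qh'+s^2EF=qh+q^{-1}h'+s^2FE$$
is central. For scalars $a_e,a_f,a_h,b_e,b_f,b_h$, define
$$Y_K=a_ee+a_ff+a_hh,\qquad Y_L=b_ee'+b_ff'+b_hh',$$
$$\sigma_K=a_ea_f,\qquad\sigma_L=b_eb_f,\qquad\theta=-s^{-2}(a_eb_f+a_fb_e).$$
Write $M=\Delta\Omega$, $\Omega_1=\Omega\otimes1$ and $\Omega_2=1\otimes\Omega$. The definitions give
$$\begin{aligned}
\Delta Y_K&=(a_ee+a_ff)\otimes1+h\otimes Y_K,\\
\Delta Y_L&=1\otimes(b_ee'+b_ff')+Y_L\otimes h',\\
M&=h\otimes\Omega+(\Omega-th)\otimes h'+s^2(f\otimes e'+e\otimes f').
\end{aligned}\tag{11}$$
In particular, $\Delta Y_K$ commutes with $1\otimes Y_K$, and $\Delta Y_L$ commutes with $Y_L\otimes1$. Also $M$ commutes with $\Delta(U)$.

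**Proposition 3** ([GZ] for (i), [GW] for the rest). *The following relations hold:*

- (i) $\mathrm{AW}(Y_K,Y_L\mid a_h,b_h,\theta,\Omega,\sigma_L,\sigma_K)$;
- (ii) $\mathrm{AW}(\Delta Y_K,\Delta Y_L\mid a_h,b_h,\theta,M,\sigma_L,\sigma_K)$;
- (iii) $\mathrm{AW}(\Delta Y_K,Y_L\otimes1\mid1\otimes Y_K,b_h,\theta,\Omega_1,\sigma_L,\sigma_K)$;
- (iv) $\mathrm{AW}(1\otimes Y_K,\Delta Y_L\mid a_h,Y_L\otimes1,\theta,\Omega_2,\sigma_L,\sigma_K)$;
- (v) $\mathrm{AW}(1\otimes Y_K,M\mid a_h,\Omega_1,-\Delta Y_K,\Omega_2,-s^2,\sigma_K)$;
- (vi) $\mathrm{AW}(M,Y_L\otimes1\mid\Omega_2,b_h,-\Delta Y_L,\Omega_1,\sigma_L,-s^2)$.

*Proof.* We use two anti-automorphisms of $U$, both fixing $\Omega$. The first, $\omega$, fixes $K$ and swaps $E,F$. It swaps $e\leftrightarrow f$ and $e'\leftrightarrow f'$. The second, $\iota$, fixes $E,F$ and inverts $K$. It swaps primed and unprimed letters. The map $J(u\otimes v)=\iota v\otimes\iota u$ is then an anti-automorphism of $U\otimes U$ with $J\Delta=\Delta\iota$.

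With $[u,v]_q=quv-q^{-1}vu$, we have $\{u,v\}=[u,[v,u]_q]_q=[[u,v]_q,u]_q$.

**Relations (i)–(iv).** Write $X=Y_K$. The relations of $U$ give
$$[e',e]_q=[e',h]_q=[f,h']_q=0,\qquad [e,h']_q=st\,e',\qquad [e',f]_q=qEF-q^{-1}FE=\frac{\Omega-th'}s.\tag{12}$$
So $[e',X]_q=a_f(\Omega-th')/s$ and $[X,h']_q=s(ta_ee'+a_h)$. Substituting each of these into the other proves
$$\{X,Y_L\}+t^2\sigma_KY_L=(a_fb_e+a_eb_f)(\Omega X-ta_h)+b_h(s^2a_hX+t\sigma_K\Omega)\tag{13}$$
for $Y_L=e'$ and $Y_L=h'$. The case $Y_L=f'$ follows by applying $\omega$, and the general case by linearity.

Equation (13) is the first relation of (i), and $\iota$ gives the second. Applying $\Delta$ gives (ii). Since (i) is a polynomial identity in $a_h,b_h$, either scalar may be replaced by an element of another tensor factor. By (11), this gives (iii) and (iv).

**The first relation of (v).** Apply (13) in the second tensor factor of each term of $M$, and use $\{X,\Omega\}=s^2\Omega X^2$. This gives
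$$\begin{aligned}
\{1\otimes X,M\}+t^2\sigma_KM
&=h\otimes\Omega(s^2X^2+t^2\sigma_K)+(\Omega-th)\otimes(s^2a_hX+t\sigma_K\Omega)\\
&\qquad+s^2(a_ee+a_ff)\otimes(\Omega X-ta_h)\\
&=s^2(\Delta X)\big(1\otimes(\Omega X-ta_h)\big)+\Omega\otimes(s^2a_hX+t\sigma_K\Omega),
\end{aligned}$$
as required.

**The second relation of (v).** This is the 75-term relation. Define a linear map $S:U\to U\otimes U$ by
$$S(y)=\{M,1\otimes y\}-s^2t^2(1\otimes y)-s^2(\Omega_2M-t\Omega_1)\Delta y.$$
We must show that $S(X)=s^2a_h(\Omega_1M-t\Omega_2)$. We check $y=e$ and obtain the rest from the adjoint action.

By (11) and the image of (12) under $\iota$,
$$[M,1\otimes e]_q=s\Omega_2\Delta e-st\,(e\otimes h).$$
Apply $J$ and multiply on the right by $q\Delta h$. Since $qe'h=e$, we get
$$[e\otimes h,M]_q=s\Omega_1\Delta e-st\,(1\otimes e).$$
These two equations give $S(e)=0$.

Put $\partial y=h'[f,y]$. The map $u\mapsto(\Delta h')[\Delta f,u]$ commutes with left and right multiplication by $M,\Omega_1,\Omega_2$. It sends $\Delta y$ to $\Delta\partial y$. Since $\Delta f=h\otimes f+f\otimes1$, it also sends $1\otimes y$ to $1\otimes\partial y$. Hence $\ker S$ is stable under $\partial$. Now
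$$\partial e=(\Omega-th)/s,\qquad\partial\Omega=0,\qquad\partial h=(q^2-1)f.$$
Therefore $S(f)=0$ and $S(h)=S(\Omega)/t=s^2(\Omega_1M-t\Omega_2)$. This proves (v), and applying $J$ gives (vi). ∎

Relation (i) in each tensor factor, together with (ii)–(vi), gives the defining relations of $\mathrm{AW}_2$. Here
$$K_1=Y_K,\quad L_1=Y_L,\quad K_2=\Delta Y_K,\quad L_2=\Delta Y_L,\quad M_2=M.$$
The minus signs before $\Delta Y_K$ and $\Delta Y_L$ in (v) and (vi) follow [GW, Table 1]. They are missing from the printed Definition 3.5, and these two relations play no part in Theorem 1.

To obtain the setting of Section 1, take
$$a_h=A_0,\quad b_h=A_1,\quad a_e=-sq^{\alpha_2},\quad a_f=-sq^{-\alpha_2},\quad b_e=b_f=s.$$
Then $\sigma_K=\sigma_L=s^2$ and $\theta=A_2$. Let $V_i$ be the irreducible $(N_i+1)$-dimensional submodule of $(\mathbb C^2)^{\otimes N_i}$, where $\mathbb C^2$ is the standard $U$-module. On $V_i$, the element $\Omega$ acts as $\operatorname{ch}(N_i+1)$.

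It remains to check the spectra (2), which are due to Koornwinder [K]. On $\mathbb C^2$,
$$Y_K=\begin{pmatrix}qa_h&a_e\\a_f&q^{-1}a_h\end{pmatrix},$$
and this matrix has the distinct eigenvalues $\operatorname{sh}(z\pm1)$ when $a_h=\operatorname{sh}z$. By (11) and induction, $Y_K$ is diagonalizable on $(\mathbb C^2)^{\otimes N_2}$, with eigenvalues among $\operatorname{sh}(\alpha_0+2k-N_2)$ for $0\le k\le N_2$.

In the weight basis of $V_2$, the operator $Y_K$ is tridiagonal with nonzero entries next to the diagonal. So its eigenspaces are lines, and all $N_2+1$ values occur. The same argument applies to $Y_L$ on $V_1$. Declaring the two eigenbases orthonormal gives a representation of $\mathrm{AW}_2$ satisfying (2) and (3).
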